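\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\def\CH{\mathrm{CH}}
\def\CHM{\mathrm{CHM}}
\def\cB{\mathcal B}\def\cF{\mathcal F}\def\cI{\mathcal I}
\def\cP{\mathcal P}\def\cQ{\mathcal Q}
\def\LL{\mathbb L}\def\NN{\mathbb N}\def\PP{\mathbb P}\def\QQ{\mathbb Q}
\def\fh{\mathfrak h}
\def\k{\mathbf k}

\title[Cancellation for Chow motives]{Cancellation for Chow motives along chains of fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

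\begin{abstract}
We show that smooth projective varieties linked by a chain of projective bundles, or more generally of Leray--Hirsch morphisms, have rational Chow motives which are Tate multiples of a single motive. In particular, two such varieties have isomorphic motives as soon as their Betti numbers agree. The base field is arbitrary and no finite dimensionality is assumed. The proof rests on a nilpotence theorem for the algebra of correspondences generated by the chain. As an application, we prove that a $K$-equivalence preserves the Chow motive whenever the exceptional divisors of a suitable weak factorisation meet along varieties with finite dimensional motives.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ and $Y$ be smooth projective varieties of the same dimension over a field $\k$. Suppose that there are vector bundles $E$ on $X$ and $F$ on $Y$, of rank $r+1$, such that $\PP(E)$ and $\PP(F)$ are isomorphic varieties. The rational Chow motives of $X$ and $Y$ then satisfy
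\begin{equation}\label{eq intro}
\fh(X)\otimes(1\oplus\LL\oplus\dots\oplus\LL^r)\simeq\fh(Y)\otimes(1\oplus\LL\oplus\dots\oplus\LL^r).
\end{equation}
The \emph{cancellation problem} asks whether $\fh(X)\simeq\fh(Y)$. The same question arises for flag bundles, and for varieties linked by longer chains of such fibrations.

The answer is positive modulo numerical equivalence, by Jannsen's semisimplicity theorem \cite{Jannsen}. Numerical isomorphisms between finite dimensional motives lift to Chow motives \cite{Kimura,Andre}, so the Kimura--O'Sullivan conjecture predicts a positive answer in general. With integral coefficients the answer is negative, already for Severi--Brauer varieties \cite{Karpenko}; see \cite{LSS} for a recent study of this phenomenon.

The closest unconditional results come from birational geometry over $\mathbb C$. The exceptional divisor of a simple $K$-equivalence carries two projective bundle structures of the same rank. Kanemitsu \cite{Kanemitsu} showed that they lie over a common base. Rampazzo and Zhang \cite{RZ} classified the fibres over this base and proved that simple $K$-equivalences preserve rational Chow motives.

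In this paper, we solve the cancellation problem for arbitrary chains over any field. We use neither a common base nor a classification. The role of the base is played by a motive, which we extract from an algebra of correspondences.

\subsection{The common factor of a tree of fibrations}

We call $p\colon W\to X$ a \emph{Leray--Hirsch morphism} if there are classes $e_a\in\CH^{d_a}(W)$ such that
\begin{equation}\label{eq LH}
(e_a\, p^*)_a\colon\bigoplus_a\fh(X)\otimes\LL^{d_a}\longrightarrow\fh(W)
\end{equation}
is an isomorphism. We then set $P_p(T)=\sum_aT^{d_a}$. Projective bundles, the Grassmann and flag bundles of a vector bundle, and compositions of these are examples \cite{Manin,Fulton}. A \emph{tree of morphisms} is a finite tree with a variety $X_v$ at each vertex and a morphism, in either direction, along each edge.

\begin{thm}\label{main thm factor}
For any tree $(X_v)$ of Leray--Hirsch morphisms, there are a Chow motive $N$ and polynomials $P_v\in\NN[T]$ with $P_v(0)=1$ such that
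\[ \fh(X_v)\simeq N\otimes P_v(\LL)\quad\text{for all } v. \]
Moreover, $P_w=P_p\cdot P_v$ for every edge $p\colon X_w\to X_v$.
\end{thm}

\begin{cor}\label{main cor}
Two varieties linked by a chain of Leray--Hirsch morphisms have isomorphic rational Chow motives if and only if they have the same Betti numbers. In particular, if $\PP(E)\simeq\PP(F)$ and $\dim X=\dim Y$, then $\fh(X)\simeq\fh(Y)$.
\end{cor}

We can also allow blow-ups in the chain. For a blow-up $p$ we put $P_p=1$. A chain from $X$ to $Y$ is \emph{balanced} if the product of the $P_p$ over the morphisms pointing towards $X$ equals the product over those pointing towards $Y$.

\begin{thm}\label{main thm chain}
Let $X$ and $Y$ be linked by a balanced chain of Leray--Hirsch morphisms and of blow-ups along smooth centres with finite dimensional motives. If the numerical motives of $X$ and $Y$ are isomorphic, then $\fh(X)\simeq\fh(Y)$.
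\end{thm}

These results follow from Theorem \ref{thm nilpotence}, which says that the correspondences generated by the tree form a matrix algebra over $\QQ$ up to a nilpotent ideal. To prove it, we look at the part of lowest degree of a module. The argument is modelled on the freeness theorems for connected graded Hopf algebras \cite{MM}. For flag varieties, the algebra in question is built from the operators of Demazure \cite{Demazure}.

\subsection{The motives of $K$-equivalent varieties}

Let $\k$ be algebraically closed of characteristic zero. A birational map $X\dashrightarrow Y$ is a \emph{$K$-equivalence} if every divisorial valuation has the same discrepancy over $X$ and over $Y$. A conjecture going back to Wang \cite{Wang} predicts that $\fh(X)\simeq\fh(Y)$; see also \cite[Conjecture 7.11]{Zargar}. It is known for ordinary flops \cite{LLW}, for stratified Mukai flops of types $A_{n,k}$, $D_{2k+1}$ and $E_{6,I}$ \cite{FW}, and for simple $K$-equivalences \cite[Theorem C]{RZ}.

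Every $K$-equivalence is a composition of smooth blow-ups and blow-downs whose exceptional divisors have normal crossings. Definition \ref{def factorisation} makes this precise, under the name of a \emph{regular factorisation}.

\begin{thm}\label{main thm K}
Let $X\dashrightarrow Y$ be a $K$-equivalence. Assume that it has a regular factorisation in which, at every stage, the intersection of any two distinct exceptional prime divisors has a finite dimensional motive. Then $\fh(X)\simeq\fh(Y)$.
\end{thm}

Nothing is assumed about the motives of $X$ and $Y$, or of the exceptional divisors themselves. For a simple $K$-equivalence the hypothesis is empty.

There are two things that we do not prove. First, Theorem \ref{main thm K} falls short of Wang's conjecture, as we cannot remove the hypothesis on the intersections. Second, we use the morphisms behind \eqref{eq intro}, and we do not show that a Tate factor can be cancelled from an arbitrary isomorphism of motives.

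\subsection*{Notation}
Varieties are smooth, projective and connected, except that centres of blow-ups and intersections of divisors may be disconnected. Chow groups have rational coefficients. We use contravariant Chow motives, which form the category $\CHM(\k,\QQ)$. Writing $\LL$ for the Lefschetz motive, we have
\[ \Hom(\fh(X)\otimes\LL^i,\fh(Y)\otimes\LL^j)=\CH^{\dim X+i-j}(X\times Y), \]
and we call the elements of this group correspondences of \emph{degree} $i-j$. For $P=\sum_i n_iT^i\in\NN[T]$, we put $P(\LL)=\bigoplus_i(\LL^i)^{\oplus n_i}$.

A cycle class $c$ also denotes the correspondence of multiplication by $c$. Juxtaposition is composition, and parentheses denote evaluation. Thus, for a morphism $p$, we have the identities of correspondences
\begin{equation}\label{eq projection}
p^*\,c=p^*(c)\,p^*\qquad\text{and}\qquad p_*\,c\,p^*=p_*(c).
\end{equation}

\section{Isomorphisms modulo finite dimensional motives}\label{sec lifting}

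Finite dimensional motives are stable under direct sums, direct summands and Tate twists. In particular, a variety dominated by one with finite dimensional motive has a finite dimensional motive. If $K$ is finite dimensional, its numerically trivial endomorphisms form a nilpotent ideal. For these facts, see \cite{Kimura,Andre}.

\begin{defn}
We let $\cF$ be the ideal of morphisms in $\CHM(\k,\QQ)$ which factor through a finite dimensional motive.
\end{defn}

Fu, Hoskins and Pepin Lehalleur \cite[Proposition 2.2]{FHPL} lift identities between classes of finite dimensional motives to isomorphisms. We need the following variant, in which the motives themselves are arbitrary.

\begin{prop}\label{prop lifting}
If two Chow motives $M$ and $M'$ are isomorphic modulo $\cF$, and also modulo numerical equivalence, then $M\simeq M'$.
\end{prop}
\begin{proof}
By Heller's theorem (\cite[Theorem 2.2]{Heller}, see also \cite[Proposition 2.1]{LSS}), an isomorphism modulo $\cF$ gives finite dimensional motives $K$ and $K'$ with $M\oplus K\simeq M'\oplus K'$. Numerical motives form a semisimple category, so $K$ and $K'$ are numerically isomorphic. As in \cite[Proposition 2.2]{FHPL}, nilpotence shows that any lift of such an isomorphism is invertible. Hence $M\oplus K\simeq M'\oplus K$.

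The ring $\End(K)$ is finite dimensional modulo a nilpotent ideal, so it is semilocal. A module with semilocal endomorphism ring cancels from direct sums \cite{Evans}. Put $G=M\oplus M'\oplus K$. The functor $\Hom(G,-)$ from direct summands of powers of $G$ to $\End(G)$-modules is fully faithful. We can therefore cancel $K$.
\end{proof}

\section{The algebra of correspondences of a tree}\label{sec tree}

In this section, $\cI$ is either the zero ideal or $\cF$, and $\cQ$ is the idempotent completion of $\CHM(\k,\QQ)/\cI$.

\subsection{Admissible morphisms}

\begin{defn}\label{def admissible}
A morphism $p\colon W\to X$ is \emph{$\cI$-admissible} if there are classes $e_a\in\CH^{d_a}(W)$ and $f_a\in\CH^{\dim W-\dim X-d_a}(W)$, for $1\leq a\leq n$, with $e_1=1$ and $d_a>0$ for $a>1$, such that
\begin{equation}\label{eq admissible}
p_*(f_ae_b)=\delta_{ab}\ \text{ in }\CH^*(X)\qquad\text{and}\qquad \mathrm{id}_W\equiv\sum_ae_a\,p^*p_*\,f_a\pmod{\cI}.
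\end{equation}
We put $P_p(T)=\sum_aT^{d_a}$.
\end{defn}

\begin{lemma}\label{lemma admissible}\leavevmode
\begin{enumerate}[label=\emph{(\roman*)},leftmargin=0.9cm]
\item A Leray--Hirsch morphism is $0$-admissible.
\item A blow-up along a smooth centre with finite dimensional motive is $\cF$-admissible.
\end{enumerate}
In both cases, $P_p$ is the polynomial defined in the introduction.
\end{lemma}
\begin{proof}
For (i), the isomorphism \eqref{eq LH} shows that, for every variety $S$, the $e_a$ form a basis of $\CH^*(W\times S)$ over $\CH^*(X\times S)$. Since $\CH^0(W)=\QQ$, exactly one $e_a$ has degree zero, and we may assume that it is $e_1=1$. The components $\phi_a$ of the inverse of \eqref{eq LH} act as the coordinate functions in this basis, so they are $\CH^*(X\times S)$-linear.

Write $\int_X$ for the pushforward along $X$. The composite $\int_X\phi_a$ is a correspondence from $W$ to a point, that is, a class $f_a\in\CH^*(W)$. For $w\in\CH^*(W\times S)$ and $x\in\CH^*(X\times S)$, we have in $\CH^*(S)$
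\[ \int_Xx\cdot\phi_a(w)=\int_X\phi_a(p^*(x)\cdot w)=\int_Wf_a\cdot p^*(x)\cdot w=\int_Xx\cdot p_*(f_a\cdot w). \]
Replacing $S$ by $S\times X$ and taking for $x$ the diagonal of $X$, we find $\phi_a(w)=p_*(f_a\cdot w)$. By Manin's identity principle \cite{Manin}, $\phi_a=p_*f_a$, which gives \eqref{eq admissible}.

For (ii), take $e_1=f_1=1$. By the blow-up formula \cite{Manin}, $\mathrm{id}-p^*p_*$ factors through a sum of Tate twists of the motives of the components of the centre.
\end{proof}

\subsection{The standard module}

Fix a tree $(X_v)$ of $\cI$-admissible morphisms. Consider the ring of all self-correspondences of $\bigsqcup_vX_v$, graded by degree. Let $\cB$ be the subalgebra generated by the classes in $\CH^*(X_v)$, for all vertices $v$, and by $p^*$ and $p_*$, for all edges $p$. It is graded and has finitely many non-zero degrees. The fundamental classes $1_v$ are orthogonal idempotents with sum $1$. For a $\cB$-module $M$, we write $M_v=1_vM$.

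The algebra $\cB$ acts on $C=\bigoplus_v\CH^*(X_v)$, graded by codimension. Let $I\subset C$ be the sum of all graded submodules contained in $C^{>0}$. We put
\[ A=C/I,\qquad J=\ker(\cB\to\End_\QQ(A)),\qquad P_v(T)=\sum_i\dim(A_v^i)\,T^i. \]
Note that $A_v^0=\QQ\cdot1_v$, so that $P_v(0)=1$.

\begin{lemma}\label{lemma standard}
The vector space $A$ is finite dimensional, and $\cB/J=\End_\QQ(A)$.
\end{lemma}
\begin{proof}
The numerically trivial cycles form a graded submodule of finite codimension, contained in $C^{>0}$. Hence $\dim A<\infty$.

For an edge $p\colon X_w\to X_v$, we have $p^*(1_v)=1_w$ and $p_*(f_1\cdot1_w)=1_v$. As the tree is connected, each $1_v$ generates $C$. By the definition of $I$, a non-zero graded submodule of $A$ has a non-zero part of degree zero. It therefore contains some $1_v$, and equals $A$.

The radical of the finite dimensional graded algebra $\cB/J$ is graded, because it is stable under the automorphisms rescaling the grading. It sends $A$ onto a proper graded submodule, which must be zero. Thus $A$ is semisimple.

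A homogeneous $\cB$-linear endomorphism of $A$ is zero or bijective, so it vanishes if its degree is non-zero. One of degree zero sends the generator $1_v$ to a multiple of itself, and so is a scalar. Hence $\End_\cB(A)=\QQ$. It follows that $A$ is simple, and the density theorem gives $\cB/J=\End_\QQ(A)$.
\end{proof}

\subsection{The nilpotence theorem}

Let $\overline\cB$ and $\overline J$ be the images of $\cB$ and $J$ in the ring of correspondences modulo $\cI$. The next lemma is the heart of the paper.

\begin{lemma}\label{lemma lowest}
Let $M$ be a graded $\overline\cB$-module with $M^i=0$ for $i<m$. There are a vector space $V$, placed in degree $m$, and a homomorphism of graded $\cB$-modules
\[ \mu\colon C\otimes_\QQ V\longrightarrow M \]
which is bijective in degree $m$.
\end{lemma}
\begin{proof}
Let $p\colon X_w\to X_v$ be an edge. The correspondence $p_*f_a$ has degree $-d_a$, so it kills $M_w^m$ for $a>1$. By \eqref{eq admissible}, $p^*p_*f_1$ is the identity on $M_w^m$. We also have $p_*f_1p^*=1_v$ by \eqref{eq projection}. Hence
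\[ p^*\colon M_v^m\longrightarrow M_w^m \]
is bijective. Since the graph is a tree, there are a vector space $V$ and isomorphisms $V\to M_v^m$, $x\mapsto x_v$, with $p^*x_v=x_w$ for every edge.

For $c\in\CH^*(X_v)$, put $\mu(c\otimes x)=c\,x_v$. This map is bijective in degree $m$ and commutes with multiplication by cycle classes. For an edge $p$ as above, $c\in\CH^*(X_v)$ and $c'\in\CH^*(X_w)$, the identities \eqref{eq projection} give
\[ p^*\,c\,x_v=p^*(c)\,x_w\qquad\text{and}\qquad p_*\,c'\,x_w=p_*\,c'\,p^*x_v=p_*(c')\,x_v. \]
Thus $\mu$ commutes with all the generators of $\cB$.
\end{proof}

\begin{thm}\label{thm nilpotence}
The ideal $\overline J$ is nilpotent. Moreover, either $\overline\cB=0$, or the action of $\cB$ on $A$ factors through $\overline\cB$ and $\overline\cB/\overline J=\End_\QQ(A)$.
\end{thm}
\begin{proof}
We show by induction on $\ell$ that $J^{2^\ell-1}$ kills every graded $\overline\cB$-module $M$ concentrated in $\ell$ consecutive degrees. For $\ell=0$ there is nothing to prove. Let $m$ be the first of these degrees, take $\mu$ as in Lemma \ref{lemma lowest}, and consider the graded submodules
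\[ M''=\mu(I\otimes V)\ \subset\ M'=\mu(C\otimes V)\ \subset\ M. \]
Both $M''$ and $M/M'$ vanish in degree $m$, so both are killed by $J^{2^{\ell-1}-1}$. The module $M'/M''$ is a quotient of $A\otimes V$, so it is killed by $J$. This completes the induction. Taking $M=\overline\cB$, we see that $\overline J$ is nilpotent.

By Lemma \ref{lemma standard}, $\overline\cB/\overline J$ is a quotient of the simple algebra $\End_\QQ(A)$. It is therefore equal to $\End_\QQ(A)$ or to zero. In the second case, the unital algebra $\overline\cB$ is nilpotent, hence zero.
\end{proof}

Let $\cP\subset\cQ$ be the following subcategory, which is not full. We start with the finite direct sums of the objects $\fh(X_v)\otimes\LL^i$, take as morphisms the matrices with entries in $\overline\cB$, and then split idempotents. The category $\cP$ is stable under Tate twists.

\begin{cor}\label{cor factor}
Assume that $\overline\cB\neq0$. There is an object $N$ of $\cP$ such that $\fh(X_v)\simeq N\otimes P_v(\LL)$ in $\cP$ for all $v$. None of these objects is zero, and $P_w=P_p\cdot P_v$ for every edge $p\colon X_w\to X_v$.
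\end{cor}
\begin{proof}
The action of $\overline\cB$ on $A$ defines an additive functor $\omega$ from $\cP$ to finite dimensional graded vector spaces. It sends $\fh(X_v)\otimes\LL^i$ to $A_v$ with degrees raised by $i$. By Theorem \ref{thm nilpotence}, $\omega$ is full and its kernel is a nilpotent ideal. Hence idempotents lift along $\omega$, and two objects of $\cP$ with isomorphic images are isomorphic.

Lifting the projector of some $A_v$ onto $A_v^0$, we obtain an object $N$ whose image is $\QQ$ in degree zero. For every $v$, the objects $\fh(X_v)$ and $N\otimes P_v(\LL)$ have isomorphic non-zero images. Finally, \eqref{eq admissible} says that the maps $e_ap^*$ and $p_*f_a$ define an isomorphism $\fh(X_w)\simeq\fh(X_v)\otimes P_p(\LL)$ in $\cP$. Applying $\omega$ gives the last claim.
\end{proof}

\subsection{The proof of the cancellation theorems}

\begin{proof}[Proof of Theorem \ref{main thm factor}]
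Take $\cI=0$, so that $\cQ=\CHM(\k,\QQ)$ and $\overline\cB=\cB\neq0$. The result follows from Lemma \ref{lemma admissible} and Corollary \ref{cor factor}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main cor}]
Write $\fh(X)\simeq N\otimes P_X(\LL)$ and $\fh(Y)\simeq N\otimes P_Y(\LL)$. Let $b_N(t)$ be the Poincar\'e polynomial of the $\ell$-adic realisation of $N$. The Poincar\'e polynomials of $X$ and $Y$ are $b_N(t)P_X(t^2)$ and $b_N(t)P_Y(t^2)$, and in particular $b_N\neq0$. If they agree, then $P_X=P_Y$, and the motives are isomorphic. The converse is clear. In the situation of the last sentence of the corollary, the Betti numbers agree by \eqref{eq intro}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm chain}]
Take $\cI=\cF$. The chain is a tree of $\cF$-admissible morphisms by Lemma \ref{lemma admissible}. If $\overline\cB=0$, then $\fh(X)$ and $\fh(Y)$ are both zero in $\cQ$. Otherwise Corollary \ref{cor factor} applies, and $P_X=P_Y$ because the chain is balanced. In both cases the two motives are isomorphic modulo $\cF$, and we conclude by Proposition \ref{prop lifting}.
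\end{proof}

\section{Motives of $K$-equivalent varieties}\label{sec K}

In this section, $\k$ is algebraically closed of characteristic zero and $\cI=\cF$. We fix a $K$-equivalence $X\dashrightarrow Y$. A divisor over a smooth variety is exceptional exactly when its discrepancy is positive. Hence the same divisors are exceptional over $X$ and over $Y$, and we simply call them exceptional.

\subsection{Regular factorisations}

\begin{defn}\label{def factorisation}
A \emph{regular factorisation} is a factorisation
\[ X=X_0\dashrightarrow X_1\dashrightarrow\dots\dashrightarrow X_m=Y \]
in which each step, or its inverse, is the blow-up of a smooth connected centre of codimension at least two, and which satisfies the following conditions.
\begin{enumerate}[label=(\roman*),leftmargin=0.9cm]
\item For each $t$, at least one of the maps $X_t\dashrightarrow X$ and $X_t\dashrightarrow Y$ is a morphism.
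\item The union $D_t$ of the exceptional prime divisors on $X_t$ has simple normal crossings, and any centre blown up in $X_t$ has simple normal crossings with $D_t$.
\end{enumerate}
\end{defn}

To obtain one, apply Hironaka's principalisation to the locus in $X$, and to the locus in $Y$, where the map is not an isomorphism. Then join the two resulting varieties by \cite[Theorem 0.3.1]{AKMW}.

The numerical input is a known consequence of motivic integration (compare \cite{Zargar}).

\begin{lemma}\label{lemma numerical}
The numerical motives of $X$ and $Y$ are isomorphic.
\end{lemma}
\begin{proof}
By the change of variables formula of Kontsevich and Denef--Loeser \cite{DL}, $X$ and $Y$ have the same class in the completed Grothendieck ring of varieties. In particular, after inverting $\LL$, the difference $[X]-[Y]$ is an integral combination of classes $[V]\LL^{-n}$ with $n>\dim V$. By resolution of singularities, we may take the $V$ to be smooth and projective. The same identity holds in the Grothendieck group of numerical motives \cite{GS}, which is free on the simple objects. For $n>\dim V$, we have
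\[ \Hom(\fh(X),\fh(V)\otimes\LL^{-n})=\CH^{\dim X+n}(X\times V)=0, \]
and likewise for $Y$. So no simple constituent of $\fh(X)$ or $\fh(Y)$ occurs in the combination. Each of them therefore has the same multiplicity in $\fh(X)$ and in $\fh(Y)$.
\end{proof}

\subsection{The projector of a blow-up}

Let $\pi\colon\widetilde V\to V$ be the blow-up of a smooth connected centre $Z$ of codimension $c\geq2$. Let $j\colon G\to\widetilde V$ be the exceptional divisor and $q\colon G\to Z$ the projection. Put
\[ R=\fh(Z)\otimes(\LL\oplus\dots\oplus\LL^{c-1}). \]

\begin{lemma}\label{lemma projector}
There are morphisms $\sigma\colon R\to\fh(G)\otimes\LL$ and $\tau\colon\fh(G)\to R$ such that
\[ \tau\,j^*j_*\,\sigma=\mathrm{id}_R\qquad\text{and}\qquad\mathrm{id}-\pi^*\pi_*=j_*\,\sigma\tau\,j^*. \]
Their entries lie in the algebra generated by $q^*$, $q_*$ and cycle classes on $Z$ and $G$.
\end{lemma}
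\begin{proof}
We have $j^*j_*=-\xi$, where $\xi$ is the relative hyperplane class of $q$. Put $\sigma=(\xi^sq^*)_s$ and $\tau_0=(q_*\xi^{c-2-s})_s$, where $0\leq s\leq c-2$. The entry of $\tau_0j^*j_*\sigma$ in position $(s,s')$ is $-q_*(\xi^{c-1+s'-s})$. This matrix is triangular with diagonal entries $-1$, so it is invertible over $\CH^*(Z)$. We take $\tau=(\tau_0j^*j_*\sigma)^{-1}\tau_0$.

By the blow-up formula, $(\pi^*,j_*\sigma)\colon\fh(V)\oplus R\to\fh(\widetilde V)$ is an isomorphism. Since $q_*(\xi^s)=0$ for $s\leq c-2$, we have $\tau j^*\pi^*=0$ and $\pi_*j_*\sigma=0$. Hence both sides of the second identity are the projector onto $R$ along $\fh(V)$.
\end{proof}

From now on, we fix a regular factorisation satisfying the hypothesis of Theorem \ref{main thm K}. If $i$ and $i'$ are the inclusions of two distinct components of some $D_t$, then $i'^*i_*$ factors through a Tate twist of the motive of their transversal intersection. Therefore
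\begin{equation}\label{eq orthogonal}
i'^*i_*=0\quad\text{in }\cQ.
\end{equation}

\begin{lemma}\label{lemma transport}
Let $\pi\colon\widetilde V\to V$ be a blow-up of the factorisation, with centre $Z$. Let $i\colon E\to V$ be an exceptional prime divisor, $\tilde\imath\colon\widetilde E\to\widetilde V$ its strict transform, and $\rho\colon\widetilde E\to E$ the induced morphism.
\begin{enumerate}[label=\emph{(\roman*)},leftmargin=0.9cm]
\item The motive of $Z\cap E$ is finite dimensional, and $\rho$ is $\cF$-admissible with $P_\rho=1$. In particular, $\rho^*$ and $\rho_*$ are mutually inverse in $\cQ$.
\item In $\cQ$, we have $\tilde\imath_*=\pi^*i_*\rho_*$ and $\tilde\imath^*=\rho^*i^*\pi_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the normal crossings condition, $Z\cap E$ is smooth and $\rho$ is its blow-up. The intersection $\widetilde E\cap G$ surjects onto $Z\cap E$ and has a finite dimensional motive by hypothesis. This proves (i).

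By Lemma \ref{lemma projector} and \eqref{eq orthogonal}, both $(\mathrm{id}-\pi^*\pi_*)\tilde\imath_*$ and $\tilde\imath^*(\mathrm{id}-\pi^*\pi_*)$ vanish in $\cQ$. Since $\pi\circ\tilde\imath=i\circ\rho$, this proves (ii).
\end{proof}

\subsection{The projectors attached to an exceptional divisor}

An \emph{occurrence} $\lambda$ consists of an exceptional divisorial valuation and a maximal interval $[a,b]$ of indices $t$ for which it is given by a prime divisor $i_t\colon E_t\to X_t$. Thus $E_a$ is the exceptional divisor over a centre $Z\subset X_{a-1}$, and $E_b$ is the exceptional divisor over a centre $Z'\subset X_{b+1}$. Let $c$ and $c'$ be the codimensions of these centres. Each step of the factorisation begins or ends exactly one occurrence.

By Lemma \ref{lemma transport}, we have a tree of $\cF$-admissible morphisms
\[ Z\longleftarrow E_a\;\text{---}\;E_{a+1}\;\text{---}\;\cdots\;\text{---}\;E_b\longrightarrow Z', \]
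whose outer edges are projective bundles and whose inner edges are blow-ups in either direction. Let $\overline\cB_\lambda$, $\overline J_\lambda$ and $\cP_\lambda$ be the algebra, the ideal and the category attached to this tree in \S\ref{sec tree}.

We use the maps $\rho^*$ to identify all the $\fh(E_t)$ with one object $H$ of $\cP_\lambda$. By Lemma \ref{lemma transport}(ii), the morphism
\[ \nu=i_t^*i_{t*}\colon H\otimes\LL\longrightarrow H \]
does not depend on $t$. It is multiplication by a divisor class, so it belongs to $\cP_\lambda$. Applying Lemma \ref{lemma projector} at the two ends, we obtain triples $(R,\sigma,\tau)$ and $(R',\sigma',\tau')$ in $\cP_\lambda$ with $\tau\nu\sigma=\mathrm{id}_R$ and $\tau'\nu\sigma'=\mathrm{id}_{R'}$. For $a\leq t\leq b$, they define idempotents
\[ \epsilon_{\lambda,t}=i_{t*}\,\sigma\tau\,i_t^*\qquad\text{and}\qquad\epsilon'_{\lambda,t}=i_{t*}\,\sigma'\tau'\,i_t^* \]
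of $\fh(X_t)$ in $\cQ$.

\begin{lemma}\label{lemma ends}
The objects $R$ and $R'$ are isomorphic in $\cP_\lambda$.
\end{lemma}
\begin{proof}
We may assume that $\overline\cB_\lambda\neq0$. By Corollary \ref{cor factor}, $\fh(Z)$ is then non-zero in $\cQ$, so it is not finite dimensional. By Lemma \ref{lemma transport}(i), $Z$ lies in no component of $D_{a-1}$. The morphism from $X_{a-1}$ to $X$ or $Y$ has smooth target, so it is an isomorphism outside $D_{a-1}$. The discrepancy of our valuation over this target is therefore $c-1$.

In the same way, its discrepancy over $X$ or $Y$ is $c'-1$. By $K$-equivalence, $c=c'$. Corollary \ref{cor factor} now gives
\[ (1+T+\dots+T^{c-1})\,P_Z=P_{E_a}=P_{E_b}=(1+T+\dots+T^{c-1})\,P_{Z'}. \]
Hence $P_Z=P_{Z'}$, and $\fh(Z)\simeq\fh(Z')$ in $\cP_\lambda$.
\end{proof}

An abstract isomorphism $R\simeq R'$ would not identify the complements of these summands in $\fh(X_b)$. What allows us to do so is that the isomorphism lies in $\cP_\lambda$. Consider
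\[ S_\lambda=\QQ\cdot\mathrm{id}+\{\,i_{b*}\,\gamma\,i_b^*\ :\ \gamma\in\Hom_{\cP_\lambda}(H,H\otimes\LL)\,\}\ \subset\ \End_\cQ(\fh(X_b)). \]
This is a subalgebra, because $(i_{b*}\gamma i_b^*)(i_{b*}\gamma'i_b^*)=i_{b*}\gamma\nu\gamma'i_b^*$.

\begin{prop}\label{prop conjugate}
There is a unit $u$ of $S_\lambda$ such that $u\,\epsilon_{\lambda,b}\,u^{-1}=\epsilon'_{\lambda,b}$.
\end{prop}
\begin{proof}
By Theorem \ref{thm nilpotence}, the elements $i_{b*}\gamma i_b^*$ with $\gamma\in\overline J_\lambda$ form a nilpotent ideal of finite codimension in $S_\lambda$. Hence the Krull--Schmidt theorem holds for finitely generated projective $S_\lambda$-modules.

Write $\epsilon$ and $\epsilon'$ for the two idempotents. Choose an isomorphism $\theta\colon R\to R'$ in $\cP_\lambda$, and put
\[ x=i_{b*}\,\sigma'\theta\tau\,i_b^*,\qquad y=i_{b*}\,\sigma\theta^{-1}\tau'\,i_b^*. \]
These elements of $S_\lambda$ satisfy $yx=\epsilon$ and $xy=\epsilon'$, so $\epsilon S_\lambda\simeq\epsilon'S_\lambda$. By Krull--Schmidt, we also have $(1-\epsilon)S_\lambda\simeq(1-\epsilon')S_\lambda$. The sum of these two isomorphisms is an automorphism of the right module $S_\lambda$. It is left multiplication by a unit $u$, and $u\epsilon=\epsilon'u$.
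\end{proof}

\subsection{The proof of the isomorphism}

\begin{proof}[Proof of Theorem \ref{main thm K}]
Fix $t$, and let $\lambda$ run through the occurrences whose interval contains $t$. The idempotents $\epsilon_{\lambda,t}$ are pairwise orthogonal by \eqref{eq orthogonal}, so we can define an object of $\cQ$ by
\[ M_t=\im\Big(\mathrm{id}-\sum_\lambda\epsilon_{\lambda,t}\Big)\subset\fh(X_t). \]
We have $M_0=\fh(X)$ and $M_m=\fh(Y)$. We claim that $M_t\simeq M_{t+1}$ for all $t$.

Suppose first that $\pi\colon X_{t+1}\to X_t$ is a blow-up, which begins the occurrence $\lambda$. Then $\epsilon_{\lambda,t+1}=\mathrm{id}-\pi^*\pi_*$ by Lemma \ref{lemma projector}. For every other occurrence $\kappa$ present at $t+1$, Lemma \ref{lemma transport}(ii) gives $\epsilon_{\kappa,t+1}=\pi^*\epsilon_{\kappa,t}\pi_*$. Hence
\[ \mathrm{id}-\epsilon_{\lambda,t+1}-\sum_{\kappa\neq\lambda}\epsilon_{\kappa,t+1}=\pi^*\Big(\mathrm{id}-\sum_\kappa\epsilon_{\kappa,t}\Big)\pi_*. \]
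As $\pi_*\pi^*=\mathrm{id}$, this shows that $M_{t+1}\simeq M_t$.

Suppose now that $\pi\colon X_t\to X_{t+1}$ is a blow-up, which ends the occurrence $\lambda$. The same computation gives
\[ M_{t+1}\simeq\im\Big(\mathrm{id}-\epsilon'_{\lambda,t}-\sum_{\kappa\neq\lambda}\epsilon_{\kappa,t}\Big). \]
By \eqref{eq orthogonal}, every element of $S_\lambda$ commutes with $\epsilon_{\kappa,t}$ for $\kappa\neq\lambda$. The unit $u$ of Proposition \ref{prop conjugate} therefore conjugates the projector defining $M_t$ to the projector displayed above. This proves the claim.

It follows that $\fh(X)$ and $\fh(Y)$ are isomorphic modulo $\cF$. By Lemma \ref{lemma numerical} and Proposition \ref{prop lifting}, they are isomorphic.
\end{proof}

\section{Examples and applications}

\subsection{Rational coefficients are needed}

Let $X$ and $Y$ be the Severi--Brauer varieties of division algebras of degree $5$ with Brauer classes $\alpha$ and $2\alpha$. Each of them splits the other, so $X\times Y$ is the projectivisation of a vector bundle of rank $5$ over both factors. However, their integral Chow motives are not isomorphic, because $2\alpha\neq\pm\alpha$ \cite[Criterion 7.1]{Karpenko}. Thus Corollary \ref{main cor} fails with integral coefficients.

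\subsection{Loops must be excluded}

Consider the diagram with one vertex, an elliptic curve over $\mathbb C$, and one edge, the automorphism $g=-1$. This edge is a Leray--Hirsch morphism. The construction of \S\ref{sec tree} gives $A=\QQ$, so $g^*-\mathrm{id}$ lies in $J$. This correspondence acts on $H^1$ by $-2$ and is not nilpotent. Hence Theorem \ref{thm nilpotence} fails for general graphs.

This is also where our method stops for $K$-equivalences. The intersection of two exceptional divisors gives correspondences in both directions between the centres attached to them. Lemma \ref{lemma lowest} does not control their composites, and the hypothesis of Theorem \ref{main thm K} serves to kill them in $\cQ$.

\subsection{Chow groups}

An isomorphism of Chow motives is given by mutually inverse correspondences. These act on products with any variety, commute with field extensions, and preserve algebraic and homological equivalence. We obtain the following consequence.

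\begin{cor}
Let $X$ and $Y$ be linked by a chain of Leray--Hirsch morphisms and have the same Betti numbers, or let them satisfy the hypotheses of Theorem \ref{main thm chain} or Theorem \ref{main thm K}. Then, for every variety $S$, every field extension $\k'/\k$ and every $i$, there is an isomorphism
\[ \CH^i((X\times S)_{\k'})\simeq\CH^i((Y\times S)_{\k'}) \]
which respects the subgroups of algebraically trivial and of homologically trivial cycles. In particular, $X$ and $Y$ have isomorphic rational Griffiths groups.
\end{cor}

\begin{thebibliography}{99}

\bibitem{AKMW} D. Abramovich, K. Karu, K. Matsuki and J. W{\l}odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. \textbf{15} (2002), 531--572.

\bibitem{Andre} Y. Andr\'e, \emph{Motifs de dimension finie (d'apr\`es S.-I. Kimura, P. O'Sullivan, \dots)}, Ast\'erisque \textbf{299} (2005), 115--145.

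\bibitem{Demazure} M. Demazure, \emph{Invariants sym\'etriques entiers des groupes de Weyl et torsion}, Invent. Math. \textbf{21} (1973), 287--301.

\bibitem{DL} J. Denef and F. Loeser, \emph{Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. \textbf{135} (1999), 201--232.

\bibitem{Evans} E. G. Evans, Jr., \emph{Krull--Schmidt and cancellation over local rings}, Pacific J. Math. \textbf{46} (1973), 115--121.

\bibitem{FW} B. Fu and C.-L. Wang, \emph{Motivic and quantum invariance under stratified Mukai flops}, arXiv:0801.3551.

\bibitem{FHPL} L. Fu, V. Hoskins and S. Pepin Lehalleur, \emph{Motives of moduli spaces of rank $3$ vector bundles and Higgs bundles on a curve}, Electron. Res. Arch. \textbf{30} (2022), 66--89.

\bibitem{Fulton} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{GS} H. Gillet and C. Soul\'e, \emph{Descent, motives and $K$-theory}, J. Reine Angew. Math. \textbf{478} (1996), 127--176.

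\bibitem{Heller} A. Heller, \emph{The loop-space functor in homological algebra}, Trans. Amer. Math. Soc. \textbf{96} (1960), 382--394.

\bibitem{Jannsen} U. Jannsen, \emph{Motives, numerical equivalence, and semi-simplicity}, Invent. Math. \textbf{107} (1992), 447--452.

\bibitem{Kanemitsu} A. Kanemitsu, \emph{Mukai pairs and simple $K$-equivalence}, Math. Z. \textbf{302} (2022), 2037--2057.

\bibitem{Karpenko} N. Karpenko, \emph{Criteria of motivic equivalence for quadratic forms and central simple algebras}, Math. Ann. \textbf{317} (2000), 585--611.

\bibitem{Kimura} S.-I. Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. \textbf{331} (2005), 173--201.

\bibitem{LLW} Y.-P. Lee, H.-W. Lin and C.-L. Wang, \emph{Flops, motives, and invariance of quantum rings}, Ann. of Math. \textbf{172} (2010), 243--290.

\bibitem{LSS} H.-Y. Lin, P. Sechin and E. Shinder, \emph{Tate-stable equivalence of motives}, arXiv:2612.40983.

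\bibitem{Manin} Yu. I. Manin, \emph{Correspondences, motifs and monoidal transformations}, Mat. Sb. \textbf{77} (1968), 475--507.

\bibitem{MM} J. Milnor and J. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem{RZ} M. Rampazzo and N. Zhang, \emph{A classification of simple $K$-equivalences by roof type}, arXiv:2612.40882.

\bibitem{Wang} C.-L. Wang, \emph{$K$-equivalence in birational geometry}, arXiv:math/0204160.

\bibitem{Zargar} M. Zargar, \emph{Integration of Voevodsky motives}, arXiv:1711.02015.

\end{thebibliography}

\end{document}
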